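\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uL}{\underline{L}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\Chain}{\operatorname{Chain}}

\title{Accelerated Block Coordinate Descent With Optimal Delay Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a $\sigma$-strongly convex, $L$-smooth function with block Lipschitz constants $L_1,\dots,L_n$, when block gradients are delayed by up to $\tau$ iterations. Hannah, Feng and Yin showed that their asynchronous method \texttt{A2BCD} keeps the optimal serial complexity below a delay threshold that tends to zero as the condition number $\kappa$ grows. We first remove this dependence on $\kappa$. A modified iteration, still lock-free and with the same leading constant, tolerates delays of order $n$ instead of $n^{1/2}\kappa^{-1/4}$ when all $L_i=L$. We then treat arbitrary delays. We prove the lower bound $\Omega\big((\sum_i\sqrt{L_i/\sigma}+\tau\sqrt\kappa)\ln(1/\epsilon)\big)$ for linear-span methods and construct a multilevel method that attains it for every $\tau$ and $L$. The bounds match up to a constant when the $L_i$ are comparable, or merely satisfy a moment condition. For arbitrary $L_i$ they match up to a factor $n^{o(1)}$ on the first term. In particular, for comparable $L_i$, one algorithm has both the query count of accelerated coordinate descent and the parallel depth of accelerated gradient descent.
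\end{abstract}

\section{Introduction}
We consider the problem
\begin{equation}\label{eq:problem}
\min_{x\in\RR^d} f(x)=f(x_{(1)},\dots,x_{(n)}),
\end{equation}
where $f$ is $\sigma$-strongly convex, $\nabla f$ is $L$-Lipschitz, and the block gradient $\nabla_if$ is $L_i$-Lipschitz in block $i$. We may assume $\sigma\le L_i\le L$. We regard $\nabla_if(x)$ as a vector of $\RR^d$ supported on block $i$, denote the minimizer by $x_*$, and put
\[
\kappa=L/\sigma,\qquad \uL=\min_iL_i,\qquad S=\sum_{i=1}^n\sqrt{L_i}.
\]

The serial method \texttt{NU\_ACDM} \cite{AQRY} reduces the error by a factor $\epsilon$ with about $S\sigma^{-1/2}\ln(1/\epsilon)$ block gradients. When many nodes share the work and do not wait for each other, a gradient is computed without knowledge of up to $\tau$ preceding updates. The delay $\tau$ grows with the number of nodes, so the largest harmless delay measures the available speedup.

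Hannah, Feng and Yin \cite[Theorem 1]{HFY} proved that \texttt{A2BCD} converges at the rate $1-(1-\psi_0)\sqrt\sigma/S$, provided that
\begin{equation}\label{eq:psi0}
\psi_0=9\,S^{-1/2}\uL^{-1/2}L^{3/4}\kappa^{1/4}\,\tau\le 3/7 .
\end{equation}
If all $L_i=L$, this asks for $\tau\le n^{1/2}\kappa^{-1/4}/21$. For that case they also announce, without proof, a threshold of order $n\kappa^{-1/2}$. The threshold of Cole and Tao \cite{CT} decays like $\kappa^{-1/4}$ as well. None of these results permits any delay once the problem is sufficiently ill-conditioned, which is when acceleration matters most.

\textbf{Our results:} Theorem \ref{thm:lockfree} gives a lock-free variant of \texttt{A2BCD} for which $\psi_0$ is replaced by a smaller parameter that does not involve $\sigma$. Its admissible delay is at least $S\sqrt{\uL}/(324L)$, rounded down.

It is then natural to ask for the complexity of \eqref{eq:problem} at every delay. The answer that one hopes for is
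\begin{equation}\label{eq:target}
\frac{S+\tau\sqrt L}{\sqrt\sigma}\,\ln\frac1\epsilon ,
\end{equation}
so that delay is free until $\tau\approx S/\sqrt L$. Theorem \ref{thm:lower} shows that \eqref{eq:target} is a lower bound. Standard minibatching does not reach it. For equal $L_i$, accelerated coordinate descent with batches of size $\tau$ gives the numerator $S+\sqrt{n\tau L}$ \cite{HR}. Theorem \ref{thm:multi} attains \eqref{eq:target} up to a constant under a moment condition on the $L_i$, and up to $n^{o(1)}$ with no condition. For example, when $L_i=1$ and $L=n$, the range of delays with optimal complexity grows from $\cO(1)$ to $\Theta(\sqrt n)$. Remark \ref{rem:open} says what remains open.

\section{Main results}
We begin in the model of \cite{HFY}. At iteration $k$, block $i$ of the shared state is read with a delay $j(k,i)\le\min\{\tau,k\}$. Different blocks may have different delays. The delays are arbitrary, but independent of the sampled blocks.

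\begin{defn}[Look-ahead \texttt{A2BCD}]\label{def:alg}
Let $\tau\ge1$. Sample the $i_k$ independently with $\mathbb P[i_k=i]=\sqrt{L_i}/S$. Define
\begin{equation}\label{eq:params}
\psi=9\Big(\frac{\tau L}{S\sqrt{\uL}}\Big)^{1/2},\quad
\theta=(1-\psi)\frac{\sqrt\sigma}{S},\quad
\rho=\frac{\psi}{27\tau},\quad
\alpha=\frac{\theta(1-\theta)}{\rho-\theta^2}.
\end{equation}
Starting from $v_0=x_0$, iterate
\begin{align*}
y_k&=(1-\alpha)x_k+\alpha v_k,\\
x_{k+1}&=(1-\rho)x_k+\rho y_k-L_{i_k}^{-1}\nabla_{i_k}f(\hat y_k),\\
v_{k+1}&=(1-\theta)v_k+\theta y_k-\sigma^{-1/2}L_{i_k}^{-1/2}\nabla_{i_k}f(\hat y_k).
\end{align*}
Without its gradient terms, the iteration multiplies the pair $(x_k,v_k)$ by
\[
C=\begin{pmatrix}1-\rho\alpha&\rho\alpha\\ \theta(1-\alpha)&1-\theta(1-\alpha)\end{pmatrix}.
\]
The point $\hat y_k$ is the stale state carried forward by $C$. Its block $i$ is block $i$ of
\[
(1-\alpha,\ \alpha)\;C^{j}\,(x_{k-j},v_{k-j})^{T},\qquad j=j(k,i).
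\]
\end{defn}

There are two changes from \texttt{A2BCD}. The gradient is evaluated about $1/\rho$ momentum steps ahead of $x_k$, and stale reads are compensated as in \cite{FHL,CT}. Compensation only requires a shared counter. Following \cite{LS}, one stores $C^{-k}(x_k,v_k)^T$, which changes in one block per iteration. A node reads this pair, takes the next index $k$, and multiplies by $C^k$.

\begin{thm}\label{thm:lockfree}
Suppose that $\psi\le\frac12$, that is, $\tau\le S\sqrt{\uL}/(324L)$. Put $\mu=(1-\psi)\sigma$. Then for all $k$,
\[
\EE\Big[f(x_k)-f(x_*)+\frac\mu2\n{v_k-x_*}^2\Big]\le\Big(1-(1-\psi)\frac{\sqrt\sigma}{S}\Big)^k\Big[f(x_0)-f(x_*)+\frac\mu2\n{x_0-x_*}^2\Big].
\]
This error therefore falls by a factor $\epsilon$ within $\big\lceil\frac1{1-\psi}\sum_i\sqrt{L_i/\sigma}\,\ln(1/\epsilon)\big\rceil$ iterations.
\end{thm}

The proof is in Appendix \ref{app:A}. Comparing \eqref{eq:psi0} with \eqref{eq:params} gives
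\[
\psi_0=\tau^{1/2}(\kappa L/\uL)^{1/4}\,\psi\ge\psi .
\]
So Theorem \ref{thm:lockfree} applies whenever the theorem of \cite{HFY} does, with a rate that is at least as good. If all $L_i=L$, the complexity is asymptotic to that of \texttt{NU\_ACDM} whenever $\tau=o(n)$, uniformly in $\kappa$.

\subsection{Arbitrary delays}
A \emph{query} evaluates one block gradient at one point. A \emph{round} is a set of queries that depend only on the answers from earlier rounds. Under any pattern of delays bounded by $\tau$, a round of $w$ queries finishes within $w+\tau$ iterations. No independence assumption is needed for this. Define the power means
\[
\bar L_q=\Big(\frac1n\sum_{i=1}^nL_i^q\Big)^{1/q},\qquad\text{so that}\qquad S=n\sqrt{\bar L_{1/2}} .
\]

\begin{thm}\label{thm:multi}
Let $q=\frac12+\delta$ with $0<\delta\le\frac12$, and let $0<\epsilon\le\frac12$. There is a randomized method whose output satisfies $\EE f(x)-f(x_*)\le\epsilon\,(f(x_0)-f(x_*))$ and which uses at most
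\[
700\sqrt{\kappa}\,\ln(1/\epsilon)\ \text{ rounds}\qquad\text{and}\qquad c_q\,n\sqrt{\bar L_q/\sigma}\,\ln(1/\epsilon)\ \text{ queries in expectation},
\]
where $c_q=2^{\cO(1/\delta^2)}$ depends only on $q$. For every $\tau\ge0$, its expected number of iterations is thus at most
\[
\frac{c_q\,n\sqrt{\bar L_q}+700\,\tau\sqrt L}{\sqrt\sigma}\,\ln\frac1\epsilon .
\]
\end{thm}

The method is constructed in Appendix \ref{app:B}. It does not need to know $\tau$.

\subsection{Optimality}
\begin{defn}[Span methods with delay $\tau$]
At iteration $k$, such a method idles or queries $\nabla_{i_k}f(z_k)$. The block $i_k$ may be chosen by any rule, including adaptive and random ones. Each block of $z_k-x_0$ must lie in the span of the corresponding blocks of the answers from iterations $j<k-\tau$. The method stops at a possibly random time $K$ and outputs a point $z_K$ that obeys the same restriction.
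\end{defn}

When all delays are maximal, this class contains both of our methods, \texttt{A2BCD}, and minibatch coordinate descent.

\begin{thm}\label{thm:lower}
Let $2\sigma\le L_i\le L\le\sum_jL_j$ for all $i$, and let $0<\epsilon<1/(2\kappa)$. For every span method with delay $\tau$, there are a dimension $d$, a point $x_0$ and a quadratic $f$ with these parameters such that $\EE f(z_K)-f(x_*)\le\epsilon(f(x_0)-f(x_*))$ implies
\[
\EE K\ge\frac{S+\tau\sqrt L}{15\sqrt\sigma}\,\ln\frac1{2\kappa\epsilon}.
\]
\end{thm}

The proof is in Appendix \ref{app:C}. The condition $L\le\sum_jL_j$ loses nothing, since $\sum_jL_j$ is always a Lipschitz constant for the gradient of a convex $f$.

\begin{cor}\label{cor:tight}
For parameters as in Theorem \ref{thm:lower} and $\epsilon\le(2\kappa)^{-2}$, the optimal complexity of span methods has the order \eqref{eq:target} in each of the following cases.
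\begin{enumerate}
\item[(a)] $\tau$ is arbitrary and $\bar L_q=\cO(\bar L_{1/2})$ for some fixed $q>\frac12$. This includes all comparable $L_i$.
\item[(b)] The $L_i$ are arbitrary and $\tau\le S\sqrt{\uL}/(324L)$.
\item[(c)] The $L_i$ are arbitrary and $\tau\ge\exp(c_0\ln^{2/3}n)\,S/\sqrt L$, where $c_0$ is an absolute constant.
\end{enumerate}
In all cases, \eqref{eq:target} is attained up to a constant once $S$ is replaced by $\exp(c_0\ln^{2/3}n)\,S=n^{o(1)}S$.
\end{cor}

\begin{proof}
We have $\ln\frac1{2\kappa\epsilon}\ge\frac12\ln\frac1\epsilon$, so Theorem \ref{thm:lower} gives the lower bound. Case (a) follows from Theorem \ref{thm:multi}. Case (b) follows from Theorem \ref{thm:lockfree}, or from \cite{AQRY} if $\tau=0$; waiting for the last answers adds only $\tau$ iterations. Finally, $\sum_iL_i^q\le S^{2q}$ gives $n\sqrt{\bar L_q}\le n^{2\delta}S$. Taking $\delta=\min\{\frac12,(\ln n)^{-1/3}\}$ in Theorem \ref{thm:multi} proves the last claim, and hence (c).
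\end{proof}

\begin{rem}[What is not proved]\label{rem:open}
We do not know whether the factor $n^{o(1)}$ is needed for very uneven $L_i$ at delays between (b) and (c). Also, Theorem \ref{thm:multi} is a result about oracle complexity. Its method waits at the end of each round, vector arithmetic is not counted, and our value of $c_q$ is far too large for practical use. The lock-free method of Theorem \ref{thm:lockfree} reaches the optimal threshold $\Theta(S/\sqrt L)$ when $L=\cO(\uL)$. Whether a lock-free method can do so in general is open.
\end{rem}

\section{Related work}
Fang, Huang and Lin \cite{FHL} introduced momentum compensation. Their coordinate method has a complexity that grows in proportion to $\tau$. For scalar coordinates normalized to $L_i=1$, Cole and Tao \cite{CT} obtain linear speedup for $\tau=\cO(\sqrt n\,\sigma^{1/4}/L_{\overline{\rm res}})$, where $L_{\overline{\rm res}}$ is a Lipschitz parameter with $L\le\sqrt n\,L_{\overline{\rm res}}$. Up to constants, the range in Theorem \ref{thm:lockfree} is larger by a factor of at least $\sigma^{-1/4}$. However, they do not assume that delays are independent of the blocks, whereas Theorem \ref{thm:lockfree} does. For asynchronous coordinate descent without acceleration, see \cite{CCT,FJ}.

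For full gradients with a fixed delay, Arjevani, Shamir and Srebro \cite{ASS} proved the lower bound $\Omega(\tau\sqrt\kappa\ln(1/\epsilon))$. G\"urb\"uzbalaban, Rafi, Aybat and Bajwa \cite{DREAM} match it up to logarithms, for large $\kappa$, with a method that never idles. They evaluate the gradient at a point extrapolated in proportion to the delay, which is the closest precedent for our look-ahead. Theorem \ref{thm:lower} adapts the argument of \cite{ASS} and the separable construction of \cite{LZ,HFY}. Both rest on Nesterov's quadratic \cite{Nes}.

Parallel coordinate descent is usually analyzed through expected separable overapproximations \cite{RT,FR,HR}, of which Lemma \ref{lem:noise} is a martingale form. For finite sums, minibatch Katyusha \cite{Kat} has a complexity of the same shape as \eqref{eq:target}. This covers dual ridge regression through its primal, but not a general $f$ accessed by block gradients. For quadratics, Garg and Derezi\'nski \cite{GD} prove linear minibatch speedup for classical momentum, starting from the unaccelerated serial rate.

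Several ideas in Appendix \ref{app:B} have earlier sources. The pull towards a starting point in Lemma \ref{lem:chain} is the negative momentum of \cite{Kat}. Our steps play the role of inexact proximal steps \cite{MS}. The geometric schedule in Lemma \ref{lem:compress} resembles recursive regularization \cite{AZ}, and the hierarchy resembles recursive preconditioning \cite{ST}.

\begin{thebibliography}{99}\small
\bibitem{Kat} Z. Allen-Zhu. Katyusha: the first direct acceleration of stochastic gradient methods. JMLR, 2018.
\bibitem{AZ} Z. Allen-Zhu. How to make the gradients small stochastically. NeurIPS, 2018.
\bibitem{AQRY} Z. Allen-Zhu, Z. Qu, P. Richt\'arik, Y. Yuan. Even faster accelerated coordinate descent using non-uniform sampling. ICML, 2016.
\bibitem{ASS} Y. Arjevani, O. Shamir, N. Srebro. A tight convergence analysis for stochastic gradient descent with delayed updates. ALT, 2020.
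\bibitem{CCT} Y. K. Cheung, R. Cole, Y. Tao. Fully asynchronous stochastic coordinate descent: a tight lower bound on the parallelism achieving linear speedup. arXiv:1811.03254.
\bibitem{CT} R. Cole, Y. Tao. An analysis of asynchronous stochastic accelerated coordinate descent. arXiv:1808.05156.
\bibitem{FHL} C. Fang, Y. Huang, Z. Lin. Accelerating asynchronous algorithms for convex optimization by momentum compensation. arXiv:1802.09747.
\bibitem{FR} O. Fercoq, P. Richt\'arik. Accelerated, parallel and proximal coordinate descent. arXiv:1312.5799.
\bibitem{FJ} H. R. Feyzmahdavian, M. Johansson. Asynchronous iterations in optimization: new sequence results and sharper algorithmic guarantees. arXiv:2109.04522.
\bibitem{GD} S. Garg, M. Derezi\'nski. Perfect parallelization in mini-batch SGD with classical momentum acceleration. arXiv:2605.18609.
\bibitem{DREAM} M. G\"urb\"uzbalaban, M. H. Rafi, N. S. Aybat, W. U. Bajwa. DREAM: delay-resistant acceleration with momentum. arXiv:2610.37444.
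\bibitem{HFY} R. Hannah, F. Feng, W. Yin. A2BCD: an asynchronous accelerated block coordinate descent algorithm with optimal complexity. arXiv:1803.05578.
\bibitem{HR} F. Hanzely, P. Richt\'arik. Accelerated coordinate descent with arbitrary sampling and best rates for minibatches. arXiv:1809.09354.
\bibitem{LZ} G. Lan, Y. Zhou. An optimal randomized incremental gradient method. Math. Program., 2018.
\bibitem{LS} Y. T. Lee, A. Sidford. Efficient accelerated coordinate descent methods and faster algorithms for solving linear systems. FOCS, 2013.
\bibitem{MS} R. D. C. Monteiro, B. F. Svaiter. An accelerated hybrid proximal extragradient method for convex optimization and its implications to second-order methods. SIAM J. Optim., 2013.
\bibitem{Nes} Y. Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.
\bibitem{RT} P. Richt\'arik, M. Tak\'a\v c. Parallel coordinate descent methods for big data optimization. arXiv:1212.0873.
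\bibitem{ST} D. A. Spielman, S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. SIAM J. Matrix Anal. Appl., 2014.
\end{thebibliography}

\appendix
\section{Proof of the lock-free result}\label{app:A}
Write $D_f(y,z)=f(y)-f(z)-\ip{\nabla f(z),y-z}$. We use the standard inequalities
\begin{gather}
\tfrac\sigma2\n{y-z}^2\le D_f(y,z),\qquad \n{\nabla f(y)-\nabla f(z)}^2\le2L\,D_f(y,z),\label{eq:std}\\
D_f(z+h,z)\le\tfrac{L_i}2\n h^2\quad\text{if $h$ is supported on block $i$.}\label{eq:block}
\end{gather}
They also hold for $f$ minus an affine function. We also use, for $0<t<1$,
\begin{equation}\label{eq:young}
\n{u+w}^2\le\frac{\n u^2}{1-t}+\frac{\n w^2}{t}.
\end{equation}

\subsection{Starting point}
Condition on the delays, and normalize $x_*=0$ and $f(x_*)=0$. Let $\EE_k$ denote expectation given $i_0,\dots,i_{k-1}$. Put $\nu=L/(S\sqrt{\uL})$ and $s=\sqrt{\tau\nu}=\psi/9\le1/18$. Then
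\begin{equation}\label{eq:small}
\rho=\frac s{3\tau}\le\frac1{54},\qquad \theta\le\theta\sqrt{L_i/\sigma}\le\nu=3s\rho\le\frac\rho6,\qquad 0<\alpha\le\frac\theta\rho .
\end{equation}
Let $\ell_k$ be the tangent plane of $f$ at $\hat y_k$, and let $g_k=\nabla f(\hat y_k)$ be its slope. Define
\[
d_k=L_{i_k}^{-1}\nabla_{i_k}f(\hat y_k),\qquad Q_k=\frac1S\sum_iL_i^{-1/2}\n{\nabla_if(\hat y_k)}^2,\qquad D_k=D_f(y_k,\hat y_k).
\]
For any function $t$ of the block with $|t|\le1$, direct calculation gives
\begin{equation}\label{eq:moments}
\EE_k\ip{g_k,d_k}=\EE_k\big[L_{i_k}\n{d_k}^2\big]=Q_k,\qquad \n{\EE_k[t(i_k)d_k]}^2\le\nu Q_k/L .
\end{equation}

\begin{lem}\label{lem:V}
The quantity $V_k=\frac\mu2\n{v_k}^2$ satisfies
\[
\EE_kV_{k+1}\le(1-\theta)V_k-\theta(1-\theta)\ell_k(v_k)-\theta^2\ell_k(y_k)+\tfrac\rho3D_k+\tfrac{1-\psi}2Q_k .
\]
\end{lem}
\begin{proof}
Let $p=(1-\theta)v_k+\theta y_k$. Expanding the square and using convexity,
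\[
\EE_kV_{k+1}\le(1-\theta)V_k+\tfrac{\theta\mu}2\n{y_k}^2-\theta\ip{g_k,p}+\tfrac{1-\psi}2Q_k .
\]
Strong convexity gives $\ip{g_k,p}=\ell_k(p)-\ell_k(0)\ge\ell_k(p)+\frac\sigma2\n{\hat y_k}^2$. By \eqref{eq:young} and \eqref{eq:std}, we have $\frac\mu2\n{y_k}^2\le\frac\sigma2\n{\hat y_k}^2+D_k/\psi$. Finally, $\theta/\psi\le\rho/3$ by \eqref{eq:small}.
\end{proof}

\subsection{Function-value term}
We follow the value of $f$ at an auxiliary point that takes all the gradient steps but only occasionally follows the momentum. Let $w_0=x_0$. Using an independent coin, set $w_k'=y_k$ with probability $\rho$, and $w_k'=w_k$ otherwise. Then set $w_{k+1}=w_k'-d_k$. These coins exist only in the analysis, and $\EE_k$ averages over them. By induction, $\EE_kw_k=x_k$. Hence $F_k:=\EE_kf(w_k)\ge f(x_k)$.

\begin{lem}\label{lem:F}
We have
\[
\EE_kF_{k+1}\le(1-\theta)F_k-(\rho-\theta)\ell_k(x_k)+\rho\,\ell_k(y_k)+(\rho+\rho^2)D_k-\tfrac12(1-3.6s)Q_k .
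\]
\end{lem}
\begin{proof}
Given $i_0,\dots,i_{k-1}$, the point $w_k'$ is independent of $i_k$. By \eqref{eq:block} and \eqref{eq:moments},
\[
\EE_kF_{k+1}\le\EE_kf(w_k')-\tfrac12Q_k+\EE_k\ip{g_k-\nabla f(w_k'),\EE_kd_k}.
\]
By \eqref{eq:std} and \eqref{eq:moments}, the inner product is at most
\[
\sqrt{2\nu Q_kD_f(w_k',\hat y_k)}\le(\rho-\theta)D_f(w_k',\hat y_k)+\frac{\nu Q_k}{2(\rho-\theta)}.
\]
Here $\nu/(\rho-\theta)\le3.6s$ by \eqref{eq:small}. Let $D^w=\EE_kD_f(w_k,\hat y_k)=F_k-\ell_k(x_k)\ge0$. Then $\EE_kD_f(w_k',\hat y_k)\le D^w+\rho D_k$, and
\[
\EE_kf(w_k')=(1-\theta)F_k-(\rho-\theta)\big(\ell_k(x_k)+D^w\big)+\rho\big(\ell_k(y_k)+D_k\big).
\]
On combining these relations, the terms in $D^w$ cancel.
\end{proof}

\subsection{Asynchronicity error}
\begin{lem}\label{lem:D}
With $k_0=\max\{k-\tau,0\}$, we have $\EE D_k\le4\sum_{j=k_0}^{k-1}\EE Q_j$.
\end{lem}
\begin{proof}
Let $a=(1-\alpha,\alpha)\,C^{k-k_0}(x_{k_0},v_{k_0})^T$, which is determined by $i_0,\dots,i_{k_0-1}$. By linearity,
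\[
y_k=a-\sum_{j=k_0}^{k-1}t_j(i_j)d_j,\qquad t_j(i)=(1-\alpha,\alpha)\,C^{k-j-1}\big(1,\sqrt{L_i/\sigma}\big)^T .
\]
The matrix $C$ is row-stochastic, so $(C^m)_{12}\le m\rho\alpha$. With \eqref{eq:small} this gives
\[
0\le t_j(i)\le1+\alpha(1+\tau\rho)\sqrt{L_i/\sigma}\le1+3s+s^2\le\bar t:=1.17 .
\]
The expansion of $\hat y_k$ is the same, except that the terms with $j\ge k-j(k,i_j)$ are missing. Thus both $y_k$ and $2\hat y_k-y_k$ are endpoints $u_k$ of a recursion
\[
u_{k_0}=a,\qquad u_{j+1}=u_j-t_j'(i_j)d_j,
\]
with deterministic functions $t_j'$ satisfying $|t_j'|\le\bar t$.

Let $\phi=D_f(\cdot,a)\ge0$, so that $\n{\nabla\phi}^2\le2L\phi$ by \eqref{eq:std}. By \eqref{eq:block} and \eqref{eq:moments},
\[
\EE_j\phi(u_{j+1})\le\phi(u_j)+\bar t\sqrt{2\nu Q_j\phi(u_j)}+\tfrac12\bar t^{\,2}Q_j
\le\big(1+\tfrac1\tau\big)\phi(u_j)+\tfrac12\bar t^{\,2}(1+s^2)Q_j .
\]
Since $\frac e2\bar t^{\,2}(1+s^2)\le2$, we obtain $\EE\phi(u_k)\le2\sum_{j=k_0}^{k-1}\EE Q_j$. Finally, $\phi$ is convex and nonnegative, so
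\[
D_k=\phi(y_k)-\phi(\hat y_k)+\ip{\nabla\phi(\hat y_k),\hat y_k-y_k}\le\phi(y_k)+\phi(2\hat y_k-y_k).\qedhere
\]
\end{proof}

\subsection{Master inequality}
\begin{proof}[Proof of Theorem \ref{thm:lockfree}]
The choice of $\alpha$ gives $(\rho-\theta^2)y_k=(\rho-\theta)x_k+\theta(1-\theta)v_k$. Hence all terms in $\ell_k$ cancel when we add Lemmas \ref{lem:V} and \ref{lem:F}. We have $\psi=9s$ and $\frac43\rho+\rho^2\le\frac32\rho=s/(2\tau)$. So $\Psi_k=F_k+V_k$ satisfies
\[
\EE_k\Psi_{k+1}\le(1-\theta)\Psi_k-2.7sQ_k+\frac s{2\tau}D_k .
\]
Unrolling this and applying Lemma \ref{lem:D} yields
\[
\EE\Psi_K\le(1-\theta)^K\Psi_0+s\big(2(1-\theta)^{-\tau}-2.7\big)\sum_{j<K}(1-\theta)^{K-1-j}\,\EE Q_j .
\]
The second term is nonpositive because $(1-\theta)^\tau\ge1-\tau\nu=1-s^2$. The theorem follows from $F_K\ge f(x_K)$ and $F_0=f(x_0)$.
\end{proof}

\section{Proof of the result for arbitrary delays}\label{app:B}
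The construction has three ingredients. First, $T$ rounds of a momentum method can be run while sampling block $i$ with probability only about $T^2L_i/L$. Second, the outcome of such a run is an average of many gradients, which is expensive to evaluate on further blocks, so we replace it by an average of a few. Third, these replacements are computed in parallel. They lengthen each level of the recursion by only a small fraction, and the fractions are summable.

\subsection{Models and sampling}
A \emph{model} of a convex function is a convex combination of its tangent planes. The \emph{size} of the model is the number of planes. A model is an affine minorant. We store it as a list of points and weights, and only ever evaluate blocks of its slope.

A \emph{tilt} is a function $\varphi=f-\ell$, where $\ell$ is zero or a model of $f$. Its size is that of $\ell$. A tilt is convex and has the same constants $L$ and $L_i$ as $f$. If $m$ is a model of $\varphi$, then $\ell+m$ is a model of $f$ of the same size. Hence $\varphi-m$ is a nonnegative tilt whose size is that of $m$. Evaluating one block of $\nabla m$ takes $\operatorname{size}(m)+\operatorname{size}(\varphi)$ queries, all in one round.

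For $\omega>0$, the \emph{sample} $R_\omega(g)$ keeps block $i$ of $g$ independently with probability $\pi_i=\min\{1,L_i/\omega\}$ and divides it by $\pi_i$. The other blocks are set to zero and are not evaluated. Every sample uses fresh coins.

\begin{lem}\label{lem:noise}
Let $x\in\RR^d$ and $t\in\RR$ be fixed. Let $g_0,\dots,g_{j-1}$ be random vectors, each determined before its own sample is drawn, and let $\zeta=\sum_{k<j}(R_\omega(g_k)-g_k)$. Then every tilt satisfies
\[
\EE\varphi(x+t\zeta)\le\varphi(x)+\tfrac12t^2\omega\sum_{k<j}\EE\n{g_k}^2 .
\]
\end{lem}
\begin{proof}
Reveal the coins one at a time. Each adds to $\zeta$ a vector supported on a single block $i$, with conditional mean zero and conditional second moment $(\pi_i^{-1}-1)\n{g_{k,(i)}}^2$. Apply \eqref{eq:block} to each increment and use $L_i(\pi_i^{-1}-1)\le\omega$.
\end{proof}

\subsection{Steps and chains}
\begin{defn}
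Let $\eta>0$ and $0<c\le1$. An \emph{$(\eta,c)$-step} is a randomized procedure with the following property. Given any tilt $\varphi$, point $x$ and vector $u$, it returns a point $x^+$ and a model $m$ of $\varphi$ such that
\begin{equation}\label{eq:step}
\EE\varphi(x^+)\le\varphi(x)+\EE\Big[\ip{\nabla m,u}-c\big(\varphi(x)-m(x)\big)-\eta\n{\nabla m}^2\Big].
\end{equation}
\end{defn}
The property is preserved when $\eta$ or $c$ is decreased.

The \emph{base step} lets $m$ be the tangent plane at $z=x+u$, with slope $g$, and returns $x^+=z-R_L(g)/(2L)$. By Lemma \ref{lem:noise} and $L$-smoothness,
\[
\EE\varphi(x^+)\le\varphi\big(z-\tfrac g{2L}\big)+\tfrac1{8L}\n g^2\le\varphi(z)-\tfrac1{4L}\n g^2 .
\]
Since $\varphi(z)=m(x)+\ip{g,u}$, this is a $(\frac1{4L},1)$-step. It takes one round.

Let $\sfP$ be an $(\eta,c)$-step, let $b\ge4$, and let $N$ be an integer with $Nc\ge4/b$. We define $\Chain_b(\sfP,N)$ as follows. Put
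\[
A_j=(b-1)N+j,\qquad\gamma=2(b-2)N\eta,\qquad\omega=1/(4b^2N^2\eta).
\]
On input $(\varphi,x,u)$, set $x_0=x$. For $j=0,\dots,N-1$, compute
\[
(x_{j+1},m_j)=\sfP\Big(\varphi,\ x_j,\ \frac{x-x_j+bu-\gamma\sum_{k<j}\tilde g_k}{A_{j+1}}\Big),\qquad g_j=\nabla m_j,\qquad\tilde g_j=R_\omega(g_j).
\]
Return $x_N$ and $\bar m=\frac1N\sum_jm_j$. If $\sfP$ takes $D$ rounds, the chain takes at most $N(D+1)$.

\begin{lem}\label{lem:chain}
With $\Delta_j=\varphi(x_j)-m_j(x_j)\ge0$, we have
\[
\EE\varphi(x_N)\le\varphi(x)+\EE\Big[\ip{\nabla\bar m,u}-\frac{\varphi(x)-\bar m(x)}{2b}-\Big(1-\frac2b\Big)N^2\eta\n{\nabla\bar m}^2-\frac c4\sum_j\Delta_j\Big].
\]
In particular, the chain is a $\big((1-\frac2b)N^2\eta,\frac1{2b}\big)$-step.
\end{lem}
\begin{proof}
Let $\Gamma_j=\varphi(x)-m_j(x)$, $e_j=\varphi(x_j)-\varphi(x)$ and $\zeta_j=\sum_{k<j}(\tilde g_k-g_k)$. Note that $\ip{g_j,x-x_j}=-e_j-\Gamma_j+\Delta_j$. Multiplying \eqref{eq:step} by $A_{j+1}=A_j+1$ therefore gives
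\[
\EE[A_{j+1}e_{j+1}-A_je_j]\le\EE\Big[\Big\langle g_j,\ bu-\gamma\sum_{k<j}g_k-\gamma\zeta_j\Big\rangle-\Gamma_j-(cA_{j+1}-1)\Delta_j-A_{j+1}\eta\n{g_j}^2\Big].
\]
Since $cA_{j+1}\ge cbN/2\ge2$, we have $cA_{j+1}-1\ge cbN/4$.

The vectors $g_j$ and $\zeta_j$ are correlated. We control their inner product through $m_j\le\varphi$:
\[
-\gamma\ip{g_j,\zeta_j}=\tfrac12\big[m_j(x-2\gamma\zeta_j)-m_j(x)\big]\le\tfrac12\big[\varphi(x-2\gamma\zeta_j)-\varphi(x)\big]+\tfrac12\Gamma_j .
\]
By Lemma \ref{lem:noise}, the expectation of the right side is at most $\gamma^2\omega\sum_{k<N}\EE\n{g_k}^2+\frac12\EE\Gamma_j$.

Now sum over $j$, using
\[
\sum_j\sum_{k<j}\ip{g_j,g_k}=\tfrac12N^2\n{\nabla\bar m}^2-\tfrac12\sum_j\n{g_j}^2 .
\]
The total coefficient of each $\EE\n{g_j}^2$ is at most
\[
\tfrac\gamma2+N\gamma^2\omega-A_0\eta\le(b-2)N\eta+N\eta-(b-1)N\eta=0 .
\]
Since $e_0=0$, division by $A_N=bN$ completes the proof.
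\end{proof}

\subsection{Compression}
\begin{defn}
An \emph{$\eta$-compressor} takes a tilt $\varphi$, a model $m$ of $\varphi$, points $x,y$ and a number $\lambda\in(0,1]$. It returns a single tangent plane $\hat m$ of $\varphi$ such that
\begin{equation}\label{eq:comp}
\lambda\,\EE[\hat m(y)-m(y)]\ge\eta\,\EE\n{\nabla\hat m-\nabla m}^2-\big(\varphi(x)-m(x)\big).
\end{equation}
\end{defn}
Again, $\eta$ may be decreased.

\begin{lem}\label{lem:compress}
Let $\sfP$ be an $(\eta,c)$-step. Then $\lceil16/c\rceil$ calls to $\sfP$, followed by one call to an $(\eta/4)$-compressor, form an $\eta$-compressor. If $\sfP$ returns models of size one, the last call is not needed.
\end{lem}
\begin{proof}
Let $\chi=\varphi-m\ge0$, $J=\lceil16/c\rceil$, $\vartheta=c\lambda/16$ and $x_0=x$. For $j<J$, compute
\[
(x_{j+1},h_j)=\sfP\big(\chi,\ x_j,\ \vartheta(y-x_j)\big).
\]
Put $\Delta_j=\chi(x_j)-h_j(x_j)$, so that $\Delta_j\ge0$ and $\Delta_j\ge-h_j(x_j)$. Then $\ip{\nabla h_j,y-x_j}\le h_j(y)+\Delta_j$. Since $\vartheta\le c/2$, inequality \eqref{eq:step} gives
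\[
\EE\chi(x_{j+1})\le\EE\big[\chi(x_j)+\vartheta h_j(y)-\tfrac c2\Delta_j-\eta\n{\nabla h_j}^2\big].
\]
Draw $I$ uniformly from $\{0,\dots,J-1\}$. Average over $j$, use $\chi(x_J)\ge0$, and multiply by $16/c$. This yields
\begin{equation}\label{eq:stage}
\lambda\,\EE h_I(y)\ge8\,\EE\Delta_I+16\eta\,\EE\n{\nabla h_I}^2-\chi(x).
\end{equation}
The function $m'=m+h_I$ is a model of $\varphi$ with the same size as $h_I$, and $\varphi(x_I)-m'(x_I)=\Delta_I$. If its size is one, return it; then \eqref{eq:stage} implies \eqref{eq:comp}.

Otherwise, apply the $(\eta/4)$-compressor to $(\varphi,m',x_I,y,\lambda/8)$. Its output satisfies
\[
\lambda\,\EE[\hat m(y)-m'(y)]\ge2\eta\,\EE\n{\nabla\hat m-\nabla m'}^2-8\,\EE\Delta_I .
\]
Add this to \eqref{eq:stage} and use \eqref{eq:young} with $t=\frac12$.
\end{proof}

Applying the lemma $t$ times shows that $t\lceil16/c\rceil$ calls to $\sfP$ turn a $4^{-t}\eta$-compressor into an $\eta$-compressor.

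\subsection{The recursion}
Fix $a=\lceil7/\delta\rceil\ge14$. For powers of two $T\ge1$ and $b\ge2^a$, write
\[
\eta_T=\frac{T^2}{4L},\qquad\Phi(T)=\sum_i(\eta_TL_i)^q,\qquad r=b^a,\qquad r'=(2b)^a,\qquad E(b)=8b^{12}r^2r'.
\]
Note that $rr'\le2^b$, because $a\le\log_2b$ and $b\ge2^{14}$.

\begin{lem}\label{lem:rec}
There are a $\big((1-\frac{10}b)\eta_T,\frac1{2b}\big)$-step $\sfP$, returning models of size at most $r$, and an $(\eta_T/r^2)$-compressor $\sfC$ with the following costs.
\begin{enumerate}
\item[(i)] Each takes at most $16e^{4/b}T$ rounds. For $\sfP$ this holds with one round to spare.
\item[(ii)] If the input tilt and input model have size at most $rr'$, each makes at most $2E(b)\Phi(T)$ queries in expectation.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $T$, for all $b$ at once.

\emph{The case $T\le r$.} Let $\sfP=\Chain_b(\text{base},T)$. Let $\sfC$ be the $\frac1{4L}$-compressor that Lemma \ref{lem:compress} builds from the base step. They have the stated parameters, and they take $2T$ and $16$ rounds respectively. We count their queries at the end of the proof.

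\emph{Construction for $T>r$.} Let $\sfP',\sfC'$ be the procedures for $(T/r,2b)$. Thus $\sfP'$ is an $(\eta',\frac1{4b})$-step with $\eta'=(1-\frac5b)\eta_T/r^2$, and $\sfC'$ is an $\eta_T/(rr')^2$-compressor. Put $B=b^{11}$ and $N=r/B\ge b^3$, and define
\[
\sfG=\Chain_b(\sfP',N),\qquad\sfH=\Chain_b(\sfP',b^7N).
\]
With $\eta_G=(1-\frac2b)N^2\eta'$, Lemma \ref{lem:chain} shows that $\sfG$ is an $(\eta_G,\frac1{2b})$-step and that $\sfH$ is a $(b^{14}\eta_G,\frac1{2b})$-step. We have $\eta_T/r^2\le b^{14}\eta_G\le\eta_T$.

Since $rr'\le2^b$, the procedure $\sfC'$ is a $4^{-b}\eta_T$-compressor. So $b$ applications of Lemma \ref{lem:compress} with $\sfH$ give a $b^{14}\eta_G$-compressor $\sfC$. It calls $\sfH$ a total of $32b^2$ times and calls $\sfC'$ once.

On input $(\varphi,x,u)$, the step $\sfP$ first runs $\Chain_b(\sfG,B)$. This produces the pairs $(x_j,m_j)$ for $j<B$, and the point $x_B$. With $y=x+2bu$, it then computes
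\[
\hat m_j=\sfC(\varphi,m_j,x_j,y,4/B)
\]
for all $j$ \emph{in parallel}. It returns $x_B$ and $\hat m=\frac1B\sum_j\hat m_j$, which has size at most $B\le r$.

\emph{The step inequality.} Let $\eta^*=(1-\frac2b)B^2\eta_G$. Lemma \ref{lem:chain} states that
\[
\EE\varphi(x_B)\le\varphi(x)+\EE\Big[\frac{\bar m(y)-\varphi(x)}{2b}-\eta^*\n{\nabla\bar m}^2-\frac1{8b}\sum_j\Delta_j\Big].
\]
Sum \eqref{eq:comp} over $j$, divide by $8b$, and use convexity of the squared norm:
\[
\EE\Big[\frac{\bar m(y)}{2b}-\frac1{8b}\sum_j\Delta_j\Big]\le\EE\Big[\frac{\hat m(y)}{2b}-\frac{b^{13}B\eta_G}8\n{\nabla\hat m-\nabla\bar m}^2\Big].
\]
Here $b^{13}B\eta_G/8=b^2B^2\eta_G/8\ge b\eta^*$. By \eqref{eq:young},
\[
\n{\nabla\bar m}^2+b\n{\nabla\hat m-\nabla\bar m}^2\ge\big(1-\tfrac1b\big)\n{\nabla\hat m}^2 .
\]
Hence \eqref{eq:step} holds for $(x_B,\hat m)$ with $c=\frac1{2b}$ and with parameter
\[
\big(1-\tfrac1b\big)\eta^*=\big(1-\tfrac1b\big)\big(1-\tfrac2b\big)^2\big(1-\tfrac5b\big)\eta_T\ge\big(1-\tfrac{10}b\big)\eta_T .
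\]

\emph{Rounds.} Let $D=16e^{2/b}T/r$ be the bound in (i) for $\sfP'$ and $\sfC'$. Then $\sfG$ takes at most $ND$ rounds and $\sfH$ takes at most $b^7ND$. So $\sfC$ takes at most $(32b^9N+1)D\le rD/b$ rounds. Including the spare round, $\sfP$ takes at most
\[
B(ND+1)+rD/b+1\le\big(1+\tfrac2b\big)rD\le16e^{4/b}T .
\]

\emph{Queries.} We treat both cases together. Every tilt and every model handled at this level has size at most $rr'$. In particular, the inputs to $\sfP'$ and $\sfC'$ meet the hypothesis of (ii).

Outside the calls to $\sfP'$ and $\sfC'$, queries are made only to form samples. Each such sample has $1/\omega\le4b^2\eta_T$. Since $\min\{1,t\}\le t^q$, it contains at most $4b^2\Phi(T)$ blocks in expectation. Each block costs at most $2rr'$ queries.

If $T\le r$, there are at most $\max\{2r,16\}$ samples. If $T>r$, then $\sfP$ calls $\sfP'$ exactly $r(1+32b^9)$ times and calls $\sfC'$ exactly $B$ times. It draws one sample per call to $\sfP'$, and $B$ more. The counts for $\sfC$ are smaller. So there are always at most $rb^{10}$ samples and at most $rb^{10}$ recursive calls.

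The samples thus cost at most $E(b)\Phi(T)$ queries. For the recursive calls, note that
\[
E(2b)=2^{3a+12}E(b),\qquad r\,\Phi(T/r)=r^{-2\delta}\Phi(T)\le b^{-14}\Phi(T).
\]
By induction, they cost at most
\[
rb^{10}\cdot2E(2b)\Phi(T/r)\le2^{3a+13}b^{-4}E(b)\Phi(T)\le E(b)\Phi(T),
\]
where we used $b\ge2^a$ and $a\ge13$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:multi}}
Take $b=2^a$. If $\sqrt{L/\bar L_q}\ge b$, let $T$ be the largest power of two not exceeding $b^{-1}\sqrt{L/\bar L_q}$, and let $\sfP$ be the step from Lemma \ref{lem:rec}. Otherwise, let $T=1$ and let $\sfP$ be the base step. In both cases,
\[
\frac1{2b}\sqrt{L/\bar L_q}\le T\le\sqrt\kappa,\qquad\Phi(T)=n(\eta_T\bar L_q)^q\le n,
\]
and $\sfP$ is an $(\eta_T/2,c)$-step, with $c=\frac1{2b}$ or $c=1$ respectively.

Put $N=\lceil2\sqrt\kappa/T\rceil\le3\sqrt\kappa/T$. In the first case $N\ge2b$, so in both cases $Nc\ge1$. Also $N^2\eta_T\ge1/\sigma$. By Lemma \ref{lem:chain}, $\Chain_4(\sfP,N)$ is therefore a $(\frac1{4\sigma},\frac18)$-step.

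Run it with $\varphi=f$ and $u=0$. Its model $m$, with slope $g$, satisfies $m(x)\le f(x_*)+\ip{g,x-x_*}$. Moreover,
\[
\tfrac18\ip{g,x-x_*}-\tfrac1{4\sigma}\n g^2\le\tfrac\sigma{64}\n{x-x_*}^2\le\tfrac1{32}\big(f(x)-f(x_*)\big).
\]
So \eqref{eq:step} gives
\[
\EE f(x^+)-f(x_*)\le\tfrac{29}{32}\big(f(x)-f(x_*)\big).
\]
Hence $\lceil11\ln(1/\epsilon)\rceil\le13\ln(1/\epsilon)$ repetitions suffice.

Each repetition takes at most $17TN\le51\sqrt\kappa$ rounds. It calls $\sfP$ a total of $N\le6b\sqrt{\bar L_q/\sigma}$ times, and each call is followed by a sample that costs at most $rn$ queries. Its expected number of queries is thus at most
\[
6b\,\big(2E(b)+r\big)\,n\sqrt{\bar L_q/\sigma}.
\]
Since $b=2^a$, the constant is $2^{\cO(a^2)}=2^{\cO(1/\delta^2)}$. \qed

\section{Optimality proof}\label{app:C}
For $\varkappa\ge2$, let $\xi=(\sqrt\varkappa-1)/(\sqrt\varkappa+1)$. Let $A$ be the $m\times m$ tridiagonal matrix with off-diagonal entries $-1$ and diagonal $(2,\dots,2,2-\xi)$. Then $0\preceq A\preceq4I$, so
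\[
h_\varkappa(t)=\frac{\sigma(\varkappa-1)}4\Big(\frac12\ip{t,At}-t_1\Big)
\]
is convex and $\sigma(\varkappa-1)$-smooth. Substitution shows that $h_\varkappa+\frac\sigma2\n\cdot^2$ is minimized at $t^*=(\xi,\xi^2,\dots,\xi^m)$.

Suppose that $t$ is supported on its first $N$ coordinates. Then $\nabla h_\varkappa(t)$ is supported on the first $N+1$. Since $\ln(1/\xi)\le3/\sqrt\varkappa$, we also have
\begin{equation}\label{eq:tail}
\n{t-t^*}^2/\n{t^*}^2\ge\xi^{2N}-\xi^{2m}\ge e^{-6N/\sqrt\varkappa}-\kappa\epsilon ,
\end{equation}
where we take $m$ so large that $\xi^{2m}\le\kappa\epsilon$ for every $\varkappa$ used below.

We use $n$ blocks of dimension $m$, and $x_0=0$. The accuracy assumed in Theorem \ref{thm:lower} implies $\EE\n{z_K-x_*}^2\le\kappa\epsilon\n{x_*}^2$.

\emph{The first term.} Let
\[
f(x)=\sum_i\lambda_i^2\,h_{L_i/\sigma}(x_{(i)}/\lambda_i)+\frac\sigma2\n x^2,
\]
with the scales $\lambda_i>0$ chosen so that $\n{x_{*,(i)}}^2=\sqrt{L_i}/S$. This function has the required parameters, and $\n{x_*}=1$. If block $i$ is queried $N_i$ times, then block $i$ of $z_K$ is supported on its first $N_i$ coordinates. Also $\sum_iN_i\le K$. By \eqref{eq:tail} and Jensen's inequality,
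\[
2\kappa\epsilon\ge\EE\sum_i\frac{\sqrt{L_i}}S\,e^{-6N_i\sqrt{\sigma/L_i}}\ge e^{-6\sqrt\sigma\,\EE K/S}.
\]
Hence $\EE K\ge\frac S{6\sqrt\sigma}\ln\frac1{2\kappa\epsilon}$.

\emph{The second term.} Let $w_i=(L_i/\sum_jL_j)^{1/2}$ and $\varkappa=1+\kappa/2$, and put
\[
f(x)=h_\varkappa\Big(\sum_iw_ix_{(i)}\Big)+\frac\sigma2\n x^2 .
\]
Its gradient has Lipschitz constant $\sigma+L/2\le L$, and its block constants are $\sigma+w_i^2L/2\le L_i$. The minimizer has blocks $w_it^*$. By induction on $k$, every block of $z_k$ is supported on its first $\lfloor k/(\tau+1)\rfloor$ coordinates. As before, \eqref{eq:tail} and Jensen's inequality give
\[
\EE K\ge\frac{(\tau+1)\sqrt\kappa}{6\sqrt2}\ln\frac1{2\kappa\epsilon}.
\]

Choose whichever of the two functions gives the larger bound. Since $6+6\sqrt2<15$, Theorem \ref{thm:lower} follows. \qed

\end{document}
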